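\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On high powers of Hamilton cycles in randomly perturbed Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1/2<\alpha<1$ and every sufficiently large $m$, we determine up to a factor $n^{o(1)}$ how large $p$ must be for the union of $G(n,p)$ with an arbitrary $n$-vertex graph of minimum degree at least $\alpha n$ to contain the $m$th power of a Hamilton cycle. The answer is $n^{-1/d_m(\alpha)}$ for an explicit function $d_m$. Letting $\alpha$ decrease to $k/(k+1)$, we obtain the over-thresholds of P\'osa--Seymour graphs for all $k$ and all large $m$, which Antoniuk, Dudek and Ruci\'nski left open. For each $k\ge2$ and a positive proportion of $m$, the true exponent lies strictly between their two bounds.
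\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph with $n\ge3$ vertices and minimum degree at least $n/2$ is Hamiltonian. Denser spanning structures can be forced by raising the minimum degree, or by adding random edges. This paper determines the trade-off between the two for high powers of Hamilton cycles.

\subsection{Powers of Hamilton cycles}
A graph contains the \emph{$m$th power of a Hamilton cycle} if its vertices have a cyclic order in which any two at distance at most $m$ are adjacent. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved the P\'osa--Seymour conjecture for large $n$: minimum degree $mn/(m+1)$ is enough. In the binomial random graph $G(n,p)$ the threshold is $n^{-1/m}$, by Riordan~\cite{Riordan} for $m\ge3$ and by Kahn, Narayanan and Park~\cite{KNP} for $m=2$.

\subsection{Randomly perturbed graphs}
Bohman, Frieze and Martin~\cite{BFM} initiated the study of $G\cup G(n,p)$, where $G$ is a fixed dense graph on the same vertex set. Call $p=p(n)$ \emph{sufficient for $(\alpha,m)$} if, whenever $\delta(G)\ge\alpha n$, this union contains the $m$th power of a Hamilton cycle asymptotically almost surely (a.a.s.).

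B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} showed that for $m\ge2$ and $\alpha>0$ there is $\mu>0$ such that $n^{-1/m-\mu}$ is sufficient. They asked for the optimal dependence of $\mu$ on $\alpha$ and $m$. Hypergraph versions of their theorem were proved by Bedenknecht, Han, Kohayakawa and Mota~\cite{BHKM} and by Chang, Han and Thoma~\cite{CHT}. For $m=2$, B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} found the threshold for every $\alpha$.

For larger $m$, work above Dirac's bound has concentrated on $\alpha$ slightly greater than $k/(k+1)$. There linearly many random edges give the $(k+1)$st power (Dudek, Reiher, Ruci\'nski and Schacht~\cite{DRRS}), and even the $(2k+1)$st (Nenadov and Truji\'c~\cite{NT}). Higher powers were treated by Antoniuk, Dudek, Reiher, Ruci\'nski and Schacht~\cite{ADRRS}. When $m$ is large, the relevant notion is the following one, due to Antoniuk, Dudek and Ruci\'nski~\cite{ADR1}. The function $n^{-1/d}$ is the \emph{$(k,m)$-over-threshold} if
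\begin{itemize}
\item for every $\eta>0$ there is $\mu>0$ such that $n^{-1/d-\mu}$ is sufficient for $(\frac k{k+1}+\eta,m)$, and
\item for every $\mu>0$ there are $\eta>0$ and graphs of minimum degree at least $(\frac k{k+1}+\eta)n$ for which $p=n^{-1/d-\mu}$ a.a.s.\ fails.
\end{itemize}
They settled the case $k=1$ in~\cite{ADR1}. For $k\ge2$ and large $m$ they showed in~\cite{ADR2} that $d$, if it exists, lies between the real minimum and the integer minimum of
\[
f(x)=\frac1x\left(\binom x2+\binom{m+1-kx}2\right).
\]
These two bounds agree for infinitely many $m$. The following remained open.

\begin{question}\label{q}
Let $m$ be large. What is the least sufficient $p$ for a given $\alpha>1/2$? Do the $(k,m)$-over-thresholds exist for $k\ge2$, and what are they?
\end{question}

Let $\phi(y)=\binom y2$ for integers $y\ge0$. Extend $\phi$ linearly between consecutive integers, and put $\phi(y)=0$ for $y<0$. For $1/2\le\alpha<1$ define
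\begin{equation}\label{eq:d}
\kappa=\frac{\alpha}{1-\alpha},\qquad
d_m(\alpha)=\min_{x\ge1}\frac{\phi(x)+\phi(m+1-\kappa x)}{x}.
\end{equation}

\begin{theorem}[Main result]\label{main}
For every $k\ge1$ there is $m_0$ such that the following hold for all $m\ge m_0$ and $\frac12<\alpha\le\frac{k+1}{k+2}$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every $\eps>0$, any $p\ge n^{-1/d_m(\alpha)+\eps}$ is sufficient for $(\alpha,m)$.
\item There are graphs $G$ with $\delta(G)\ge\alpha n$ such that, for $p\le\frac12n^{-1/d_m(\alpha)}$, a.a.s.\ $G\cup G(n,p)$ does not contain the $m$th power of a Hamilton cycle.
\end{enumerate}
\end{theorem}

This answers the first part of Question~\ref{q} up to a factor $n^{o(1)}$. We do not determine that factor, and we do not treat small $m$, where thresholds can be governed by cliques instead~\cite{ADRRS}.

We record some properties of $d_m$. It is continuous. Between consecutive points of $\Z\cup\kappa^{-1}\Z$ the quotient in~\eqref{eq:d} has the form $A+B/x$, so it has a minimizer $x$ for which $x$ or $\kappa x$ is an integer. Since $\phi(y)=y^2/2+O(y)$ for $y\ge0$, elementary calculus gives, as $m\to\infty$ and uniformly for bounded $\kappa$,
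\begin{equation}\label{eq:asym}
d_m(\alpha)=(\theta+o(1))m,\qquad x=(1+o(1))\frac m{\kappa+\theta},\qquad\text{where }\theta=\sqrt{1+\kappa^2}-\kappa .
\end{equation}
In particular $\kappa x<m$ at the minimizer, so $d_m$ is strictly decreasing on the range of Theorem~\ref{main}. Continuity and strict monotonicity now answer the second part of Question~\ref{q}.

\begin{corollary}\label{cor}
For every $k\ge1$ and all sufficiently large $m$, the $(k,m)$-over-threshold exists. It equals $n^{-1/d}$, where, writing $\{x\}$ for the fractional part,
\[
d=d_m\!\left(\tfrac k{k+1}\right)=\min\left\{f(x)+\frac{\{x\}(1-\{x\})}{2x}\colon\ kx\in\Z,\ k\le kx\le m\right\}.
\]
\end{corollary}

To compare this with~\cite{ADR2}, put $\lambda=\sqrt{m(m+1)/(k^2+1)}$, so that $f(x)=f(\lambda)+(k^2+1)(x-\lambda)^2/(2x)$. Suppose $k\ge2$ and $\{\lambda\}$ is close to $1/k$, which happens for a positive proportion of $m$. Then $2\lambda(d-f(\lambda))$ is close to $(k-1)/k^2$, while the best integer $x$ gives a value close to $(k^2+1)/k^2$. So neither of the earlier bounds is the truth.

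Part (ii) of Theorem~\ref{main} rests on the following count, proved in Section~\ref{s3}.

\begin{lemma}\label{lem:count}
Let $1/2\le\alpha<1$. Every $S\subseteq[n]$ with $|S|\ge(1-\alpha)n$ contains at least $d_m(\alpha)|S|-m(m+1)$ pairs at distance at most $m$.
\end{lemma}

Indeed, let $I$ be a set of $s=\lfloor(1-\alpha)n\rfloor$ vertices, and let $G$ consist of all pairs not inside $I$. Write $d=d_m(\alpha)$. There are at most $n^s$ ways to place $I$ in a cyclic order. By Lemma~\ref{lem:count}, each of them requires at least $ds-O(1)$ specified pairs to be random edges. For $p=\frac12n^{-1/d}$ the probability that some placement succeeds is at most $n^sp^{ds-O(1)}\le2^{-s}n^{O(1)}=o(1)$. Smaller $p$ follow by monotonicity.

Section~\ref{s2} states four lemmas and derives part (i) from them. Section~\ref{s3} contains the edge counts. The linking lemma is proved in Section~\ref{s4} and the other three lemmas in Section~\ref{s5}. A hierarchy $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$. We ignore rounding of quantities of order $n$.

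\section{Outline of the Proof of Theorem~\ref{main}}\label{s2}

\subsection{Notation}
By continuity of $d_m$, we may decrease $\alpha$ slightly and prove (i) in the following setting. We have $\kappa=k+\gamma$ with $k\ge1$ an integer and $\gamma\in(0,1)$ rational. The integer $m$ is large in terms of $k$ alone, and $d=d_m(\alpha)$. For some fixed $\eta,\eps\in(0,1)$,
\[
\delta(G)\ge(\alpha+\eta)n\qquad\text{and}\qquad p\ge n^{-1/(d+2\eps)}.
\]
Fix a minimizer $x$ in~\eqref{eq:d} with $x$ or $\kappa x$ an integer, and put $r=m-\kappa x$. Then $x$ is rational. By~\eqref{eq:asym} and the identity $\theta^2+2\kappa\theta=1$,
\begin{equation}\label{eq:par}
r=(\theta+o(1))x,\qquad d=\left(\frac{1+\theta^2}2+o(1)\right)x,\qquad\frac1{2k+3}\le\theta<0.42 .
\end{equation}

Let $R$ be a graph; it will be the reduced graph of $G$. A \emph{word} is a map $w\colon\Z\to V(R)$. Its \emph{defect graph} $J(w)$ has vertex set $\Z$, and $ij$ is an edge if $0<|i-j|\le m$ and $w(i)w(j)\notin E(R)$. These are the pairs that random edges will have to supply. We write $e(K)$ for the number of edges spanned by $K$ in the graph at hand. A word is \emph{sparse} if every finite nonempty $K$ satisfies $e(K)\le(d+\eps)(|K|-1)$ in $J(w)$.

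A \emph{layout} is a partition of $\mathbb R$ into consecutive intervals $[a,a')$, each labelled by a vertex of $R$. It defines a word by giving each integer the label of its interval. We write $A^y$ for an interval of length $yx$ labelled $A$, and abbreviate $A^1$ to $A$.

A \emph{state} is a sequence $s=(A_1,\dots,A_{k+2})$ of pairwise adjacent vertices of $R$. Its layout repeats the \emph{round} $A_1\cdots A_{k+1}A_{k+2}^{\gamma}$ in both directions, with a round starting at $0$. Call the resulting word $w_s$. It has an integer period $b_0$, and its defect graph $J_0$ does not depend on $s$. Lemma~\ref{lem:bulk} shows that $w_s$ is sparse, and that the frequency $\pi_c$ of $A_c$ in $w_s$ is $1-\alpha$ for $c\le k+1$ and $\gamma(1-\alpha)$ for $c=k+2$.

A \emph{link} from $s$ to $s'$ is a pair $(w,\ell)$, where $\ell\ge2m$ and $w$ is a sparse word with $w(i)=w_s(i)$ for $i\le m$ and $w(\ell+i)=w_{s'}(i)$ for $i>-m$. If $\ell\ge2m$ is a multiple of $b_0$, then $(w_s,\ell)$ is a link from $s$ to itself. We call such a link \emph{plain}.

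Intervals of positions below are intervals of integers. Lemma~\ref{lem:fringe} will supply an even multiple $b>10m$ of $b_0$, and two \emph{fringes} $K^-\subseteq(-b/10,0]$ and $K^+\subseteq(0,b/10]$. Put
\begin{gather*}
S_\ell=K^-\cup(0,\ell]\cup(\ell+K^+),\qquad \Gamma=(0,b]\setminus\big(K^+\cup(b+K^-)\big),\\
W=(-m,0]\cup K^+\cup(b+K^-)\cup(b,b+m].
\end{gather*}
Note that $S_\ell$, $\ell+\Gamma$ and $\ell+b+S_{\ell'}$ partition $S_{\ell+b+\ell'}$.

\subsection{New ideas in the proof}
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} in the form given to it by Chang, Han and Thoma~\cite{CHT}. Their key step is to let random edges meet prescribed vertices. A structure rooted in this way may have only $n^{\eps}$ extensions, which is too few for a union bound. Nevertheless, linearly many such structures can be embedded disjointly by exposing the random graph in several rounds, a scheme that goes back to Han, Morris and Treglown~\cite{HMT}. We also borrow from~\cite{CHT} the observation that it suffices to absorb subsets of one prescribed reservoir.

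This is what our problem needs. The patterns in~\cite{ADRRS,ADR1,ADR2} are ``braids'' of cliques on $k+1$ colours, which leaves a spare colour for absorbing and connecting. To reach $d_m(\alpha)$ we must use $k+2$ colours throughout, and $G$ may contain no $K_{k+3}$. So we absorb a vertex using random edges for \emph{all} of its $2m$ neighbours, and we attach connectors to fixed ends by random edges as well.

Three further ingredients make this work. First, clique sizes and gaps are allowed to vary along a braid, so that their averages need not be integers. A charging argument shows that this creates no dense spot and leaves room for the absorbed vertices. Second, we cut paths along fringes chosen so that no dense rooted extension remains. Third, the copies of $K_{k+2}$ in $R$ need not be tightly connected. We pass between them with a layout whose density is matched exactly by the clique sizes that the degree condition forces.

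\subsection{Proof of Theorem~\ref{main}}
The first lemma is deterministic. Let $\pi(s,A)$ be the frequency of $A$ in $w_s$.

\begin{lemma}[Linking Lemma]\label{lem:link}
Let $R$ have $M$ vertices and minimum degree at least $\alpha M$. There are at most $M$ states $s_i$ and reals $z_i>0$ such that $\sum_iz_i\pi(s_i,A)=1$ for every $A\in V(R)$, and such that there is a link from $s_i$ to $s_j$ for all $i,j$.
\end{lemma}

Choose constants
\[
1/n\ll1/M_0\ll\eps_0\ll\zeta\ll\xi\ll\tau,1/b\ll\eta,\eps,\gamma,1/m ,
\]
and put $\tau_1=(\tau/2)^{2m}$. The degree form of the regularity lemma~\cite{KS} gives $M\le M_0$ disjoint clusters of equal size $N$ that cover all but $\eps_0n$ vertices. It also gives a graph $R$ on the clusters with $\delta(R)\ge\alpha M$, whose edges are $\eps_0$-regular pairs of density at least $\tau$ in $G$.

Apply Lemma~\ref{lem:link} and discard the states with $z_i<\zeta$. For each remaining state $(A_1,\dots,A_{k+2})$ choose sets $V_c\subseteq A_c$ of size $\pi_cz_iN$, all these sets being disjoint. They form a \emph{tile} of size $z_iN$. At most $2\zeta n$ vertices lie in no tile, and we call them \emph{exceptional}. In each tile, split $V_c=Y_c\cup Z_c$ with $|Z_c|=\xi|V_c|$. Put $Y=\bigcup_cY_c$ and $Z=\bigcup_cZ_c$. The set $Z$ is the \emph{reservoir} of the tile.

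\begin{definition}
Let $(w,\ell)$ be a link from the state of a tile $T$ to the state of a tile $T'$. A \emph{segment} for this link, in a graph containing $G$, is an injection $\psi\colon S_\ell\to V(G)$ with the following properties.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item We have $\psi(i)\in w(i)$, and $\psi(i)\psi(j)$ is an edge whenever $0<|i-j|\le m$.
\item Let $u\le0$ lie outside $S_\ell$, and let $w(u)$ be the $c$th cluster of $T$. The vertices $\psi(i)$ with $|i-u|\le m$ and $w(i)\ne w(u)$ have at least $\tau_1|X|$ common $G$-neighbours in each $X\in\{Y_c,Z_c\}$. The same holds for $u>\ell$ outside $S_\ell$, with $T'$ in place of $T$.
\end{enumerate}
We say that $\psi$ starts in $T$, ends in $T'$, and has length $\ell$. A \emph{slot} for a vertex $v$ is a run of $2m$ consecutive positions whose images are all adjacent to $v$.
\end{definition}

Inserting $v$ in the middle of its slot keeps all pairs at distance at most $m$ adjacent. Vertices with disjoint slots can be inserted simultaneously.

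Suppose $\psi$ has length $\ell$ and ends in a tile $T$ with state $s$, that $\psi'$ starts in $T$, and that $v$ is a vertex. Place $\psi$ on $S_\ell-\ell$, and place $\psi'$ shifted by $b$. The vertices at the positions in $W$, together with $v$, are the \emph{roots} of the triple $(\psi,\psi',v)$. A \emph{connector} for the triple places new vertices on $\Gamma$, position $u$ receiving a vertex of $w_s(u)$. We require that all placed vertices at distance at most $m$ are adjacent and that $(b/2-m,b/2+m]$ is a slot for $v$.

In the next three lemmas $p=\Omega(n^{-1/(d+2\eps)})$, and all structures are found in $G\cup G(n,p)$.

\begin{lemma}[Path-cover Lemma]\label{lem:cov}
Let $(w,\ell)$ be a link between the states of two tiles, with $\ell$ bounded independently of $n$. A.a.s., for every choice of sets $C_A\subseteq A$ of size at least $\zeta^2N$, one for each letter $A$ of $w$, there is a segment for $(w,\ell)$ inside $\bigcup_AC_A$.
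\end{lemma}

\begin{lemma}[Connecting Lemma]\label{lem:con}
Let $T$ be a tile of size $n'$, and let $(X,\mu)$ be $(Y,\sqrt\xi)$ or $(Z,\zeta^{1/3})$. Fix at most $\mu n'$ triples $(\psi_i,\psi_i',v_i)$ for $T$, all of whose roots are distinct. Fix a set $B$ containing the vertices of their segments, with $|B\cap X|\le\mu n'$. Then a.a.s.\ the triples have pairwise disjoint connectors inside $X\setminus B$.
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $T$ be a tile of size $n'$, and let $B$ be a set of bounded size. A.a.s.\ $Y\setminus B$ contains a plain segment of length at most $\sqrt\xi\,n'$ with pairwise disjoint slots for all vertices of $Z$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Expose $G(n,p)$ in three independent rounds $G_1,G_2,G_3$, each with probability at least $p/3$. Let $L\in[b/\zeta,2b/\zeta]$ be a multiple of $b_0$. Order the tiles cyclically, and fix a link from each tile to the next. Assume that $G_1$ satisfies Lemma~\ref{lem:cov} for these links and for the plain links of lengths $b$ and $L$ in every tile.

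First find disjoint \emph{linking segments} for the chosen links, avoiding all reservoirs. They use a bounded number of vertices. Share out the unused exceptional vertices among the tiles, giving a tile of size $n'$ at most $3\zeta n'$ of them. We now work in one tile. There are boundedly many tiles, so the a.a.s.\ statements hold for all of them at once.

Using $G_2$ and Lemma~\ref{lem:abs}, find an absorbing segment in $Y$ that avoids the linking segments. The unused part of each $Y_c$ then has size $\pi_cn^*+O(1)$, for a common value $n^*$.

Using $G_1$, greedily remove plain segments of length $L$ from $Y$ until some $Y_c$ has fewer than $\zeta n'$ unused vertices. Suppose that $t$ segments are removed. Each uses between $\pi_cL$ and $\pi_cL+b$ vertices of $Y_c$, and $bt\le bn'/L\le\zeta n'$. Hence $\pi_c(n^*-tL)\le3\zeta n'$ for the exhausted class, and at most $\sqrt\zeta\,n'$ vertices of $Y$ remain. Let $U$ consist of these vertices and the tile's share of exceptional vertices, so that $|U|\le2\sqrt\zeta\,n'$. Using $G_1$ again, find $|U|$ disjoint plain segments of length $b$ inside $Z$.

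List the segments of the tile, beginning with the incoming linking segment and ending with the outgoing one. The number of consecutive pairs is between $|U|$ and $\zeta^{1/3}n'$. Turn each pair into a triple, assigning the vertices of $U$ to distinct pairs. For the other pairs use distinct dummy vertices, taken from positions in $(m,L-m]$ of the long segments. All roots are distinct, and at most $2b|U|\le\zeta^{1/3}n'$ vertices of $Z$ have been used. By Lemma~\ref{lem:con}, applied with $G_3$, the triples have disjoint connectors in the unused part of $Z$.

The segments and connectors of all tiles together form the $m$th power of a cycle. In each tile, it misses only $U$ and part of $Z$. These vertices have pairwise disjoint slots, and inserting them completes the proof.
\end{proof}

\section{Preliminaries}\label{s3}

\subsection{Counting close pairs}
The idea of rearranging a set into long runs comes from~\cite{ADR1,ADR2}. The gain over their bound comes from applying convexity to $\phi$ rather than to the polynomial $\binom y2$.

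\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $s=|S|$, and let $\chi\colon\Z\to\{0,1\}$ be the indicator function of $S$. We may assume that $S$ minimizes the number of close pairs among $s$-subsets of $[n]$, and that $1\in S$. Subject to this, let the sequence $\ell_1,\dots,\ell_u$ of run lengths of $\chi$ on $[n]$ be lexicographically largest.

Suppose we exchange two different symbols at positions $i$ and $i+1$, so that $a$ arrives at $i$. The number of close pairs changes by $\chi(i-m)-\chi(i+m+1)$ if $a=1$, and by the negative of this if $a=0$. In both cases it does not increase when $\chi(i-m)\ne a$.

We claim that $\ell_j+\ell_{j+1}\ge m+1$ for all $j\le u-2$. Otherwise take the least $j$ that fails, and let $a$ be the symbol of run $j$. Move the first symbol of run $j+2$ leftwards through run $j+1$. For every position $i$ of run $j+1$, the position $i-m$ lies before run $j$, because $\ell_j+\ell_{j+1}\le m$. If $j>1$, it lies in run $j-1$, because $\ell_{j-1}+\ell_j\ge m+1$. If $j=1$, it is nonpositive. Thus $\chi(i-m)\ne a$ at each exchange. We have lengthened run $j$ without changing earlier runs or increasing the count, a contradiction.

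Let $x_1,\dots,x_t$ be the lengths of the runs of ones, and let $g_i\ge0$ be the number of zeros following the $i$th. Let $\widetilde\phi$ be the convex function that equals $\phi$ up to $m+1$ and has slope $m$ afterwards. The $i$th run contains $\widetilde\phi(x_i)$ close pairs. For $i\le t-2$ the claim gives $x_i,x_{i+1}\ge m+1-g_i$, so there are $\phi(m+1-g_i)$ close pairs between the $i$th and $(i+1)$st runs of ones.

Put $\bar x=s/t$. The mean of the $g_i$ is $(n-s)/t\le\kappa\bar x$. By Jensen's inequality, the number of close pairs is at least
\[
t\big(\widetilde\phi(\bar x)+\phi(m+1-\kappa\bar x)\big)-2\binom{m+1}2 .
\]
If $\bar x\le m+1$, the first term is at least $d_m(\alpha)s$ by definition. Otherwise it is at least $ms/2$, and taking $x=m+1$ in~\eqref{eq:d} shows that $d_m(\alpha)\le m/2$.
\end{proof}

\subsection{Chains}
In the rest of this section and in Section~\ref{s4}, asymptotic notation refers to $m\to\infty$, with constants depending only on $k$.

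The \emph{half graph of order $a$} is the bipartite graph on two copies of $[a]$ in which $i$ is adjacent to $j$ when $i+j\le a+1$. It has $\binom{a+1}2$ edges, and $y\le a$ vertices on one side meet at most $ay-\binom y2$ of them. If two intervals of integers have $g$ integers between them, their pairs at distance at most $m$ lie in a half graph of order $m-g$.

\begin{definition}
Let $d\le d'\le d+1$. A \emph{$d'$-chain} is a graph whose vertices are partitioned into finite, possibly empty, \emph{blocks} $B_i$ $(i\in\Z)$. We require integers $x_i=x+O(1)$ and $r_i=r+O(1)$ such that:
\begin{enumerate}[label=\upshape(C\arabic*)]
\item $B_i$ induces a graph of maximum degree less than $x_i$;
\item all other edges join consecutive blocks, and those between $B_i$ and $B_{i+1}$ lie in a half graph of order $r_i$;
\item the \emph{excesses} $\epsilon_i=\binom{x_i}2+\binom{r_i+1}2-d'x_i$ have sum at most $O(m)$ over every interval of indices.
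\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chain}
In a subgraph of a disjoint union of $d'$-chains, every finite set $K$ satisfies $e(K)\le d'|K|$. If $|K|\ge d$, then $e(K)\le d'|K|-2m$. Consequently $e(K)\le d'(|K|-1)$ for all nonempty $K$.
\end{lemma}

\begin{proof}
In each chain let $q_i=\sup_{j\le i+1}\sum_{l=j}^i\epsilon_l$. Then $0\le q_i=O(m)$ and $q_i\ge q_{i-1}+\epsilon_i$. Put $h_i=\binom{r_i+1}2$, and define $\lambda_i$ by
\[
(1-\lambda_i)h_i=r^2/4+q_i .
\]
Thus $\lambda_i=1/2+o(1)$. Charge each edge of $K$ inside $B_i$ to $B_i$. Charge each edge of $K$ between $B_i$ and $B_{i+1}$ with weight $\lambda_i$ to $B_i$ and weight $1-\lambda_i$ to $B_{i+1}$.

Let $y=|K\cap B_i|$ and $r^*=\max(r_{i-1},r_i)$. Call $B_i$ \emph{light} if $y\le r^*$, and \emph{heavy} otherwise. The charge of a light block is at most
\begin{equation}\label{eq:light}
\binom y2+(\lambda_i+1-\lambda_{i-1})\left(r^*y-\binom y2\right)\le(1+o(1))ry\le(d-x/7)y ,
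\end{equation}
because $d-r=((1-\theta)^2/2+o(1))x$ by~\eqref{eq:par}. The charge of a heavy block is at most
\[
c(y)=\tfrac12y\big(\min(y,x_i)-1\big)+\lambda_ih_i+(1-\lambda_{i-1})h_{i-1}.
\]
The calculation in~\eqref{eq:light} gives $c(r^*)\le d'r^*$. Also
\[
c(x_i)=d'x_i+\epsilon_i-q_i+q_{i-1}\le d'x_i .
\]
The function $c$ is convex on $[r^*,x_i]$. Beyond $x_i$ its slope is $(x_i-1)/2$, which is less than $d$ by~\eqref{eq:par}. Hence $c(y)\le d'y$ for all $y\ge r^*$, and $e(K)\le d'|K|$ follows.

Now let $|K|\ge d$. If the light blocks contain at least $\sqrt m$ vertices of $K$ in total, then~\eqref{eq:light} saves at least $x\sqrt m/7\ge2m$. Otherwise there is a heavy block, and hence a heavy block $B_i$ whose successor is light. At most $\sqrt m\,r_i$ edges of $K$ join these two blocks. So the charge of $B_i$ is below $c(y)$ by at least $\lambda_i(h_i-\sqrt m\,r_i)\ge2m$.

The last assertion follows from $2m\ge d'$ when $|K|\ge d$, and from $e(K)\le\binom{|K|}2$ when $|K|<d$.
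\end{proof}

\begin{lemma}\label{lem:bulk}
For real $a$, let $D(a)$ be the set of integers in $\bigcup_{j\in\Z}\big(j(\kappa+1)x+[a,a+x)\big)$. Then $D(a)$ has density $1-\alpha$, and its pairs at distance at most $m$ form a $d$-chain. Consequently $J_0$ is a subgraph of a disjoint union of $d$-chains, the word $w_s$ is sparse, and its letters have the frequencies $\pi_c$.
\end{lemma}

\begin{proof}
The blocks are the sets of integers in the individual intervals. Let $x_j$ be their sizes, let $g_j$ be the gaps between them, and put $r_j=m-g_j$. Nonconsecutive blocks are more than $2\kappa x>m$ apart. So (C1) and (C2) hold.

For an interval $I$ of indices, $\sum_{j\in I}(x_j+g_j)$ differs from $|I|(\kappa+1)x$ by less than $1$. Moreover, either all $x_j$ equal $x$ or all $g_j$ equal $\kappa x$, because $x$ or $\kappa x$ is an integer. Therefore
\[
\Big|\sum_{j\in I}(x_j-x)\Big|<1\qquad\text{and}\qquad\Big|\sum_{j\in I}(r_j-r)\Big|<1 .
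\]
This gives the density. It also shows that $x_j\in\{\lfloor x\rfloor,\lceil x\rceil\}$ and $r_j\in\{\lfloor r\rfloor,\lceil r\rceil\}$. Since $\phi$ is linear between consecutive integers, with slope $O(m)$ in this range,
\[
\sum_{j\in I}\epsilon_j=|I|\big(\phi(x)+\phi(r+1)-dx\big)+O(m)=O(m).
\]
Finally, in $w_s$ each of the first $k+1$ letters occupies a set $D(a)$, and the last letter occupies a subset of one. Apply Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Rooted densities}
Let $F$ be the following graph on $\Gamma\cup W\cup\{*\}$. It contains the edges of $J_0$ inside $\Gamma\cup W$ that meet $\Gamma$, and it joins $*$ to $(b/2-m,b/2+m]$. The set $W^*=W\cup\{*\}$ is independent in $F$.

We choose the fringes by a closure argument of the kind used by Spencer~\cite{Spencer}. The case distinction at the end of the proof follows the treatment of connectors in~\cite{CHT}.

\begin{lemma}\label{lem:fringe}
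The sets $K^\pm$ and the integer $b$ can be chosen, depending only on $m,\kappa,\eps$, so that every $K\subseteq\Gamma$ satisfies $e(K)+e(K,W^*)\le(d+\eps)|K|$ in $F$.
\end{lemma}

\begin{proof}
For finite $K\subseteq(0,\infty)$ put
\[
\sigma(K)=(d+\eps)|K|-e(K)-e\big(K,(-\infty,0]\big),
\]
where edges are counted in $J_0$. Lemmas~\ref{lem:chain} and~\ref{lem:bulk} give $\sigma(K)\ge\eps|K|-m^2$. Hence $\sigma$ takes only finitely many nonpositive values, and it has a minimizer $K^+$. For finite $K\subseteq(0,\infty)\setminus K^+$, the inequality $\sigma(K^+\cup K)\ge\sigma(K^+)$ says that
\begin{equation}\label{eq:closed}
e(K)+e\big(K,K^+\cup(-\infty,0]\big)\le(d+\eps)|K| .
\end{equation}
Define $K^-\subseteq(-\infty,0]$ in the same way, with the two half-lines exchanged. Let $b$ be a sufficiently large even multiple of $b_0$. Note that $|W^*|$ does not depend on $b$.

Suppose $K\subseteq\Gamma$ misses $m$ consecutive positions in each of $(0.2b,0.3b]$ and $(0.7b,0.8b]$. Then $K$ splits into three parts with no edges between them. The left part satisfies the required inequality by~\eqref{eq:closed}, and the right part does so by the analogous property of $K^-$. The middle part $K'$ is joined to no root except $*$, so it suffices that
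\[
e(K')+\min(|K'|,2m)\le d|K'| .
\]
For $|K'|\ge d$ this is Lemma~\ref{lem:chain}. For $|K'|<d$ it follows from $e(K')\le\binom{|K'|}2$.

In the remaining case $|K|\ge b/(10m)-1$. Then $e(K)+e(K,W^*)\le d|K|+2m|W^*|\le(d+\eps)|K|$, since $b$ is large.
\end{proof}

\section{Proof of the Linking Lemma}\label{s4}

Put $\rho=1-\alpha=1/(k+1+\gamma)$. Each vertex of $R$ is nonadjacent to at most $\rho M$ vertices, counting itself. In particular, any $k+1$ vertices have a common neighbour.

\subsection{The weights}
This step is a fractional form of Koml\'os's tiling theorem~\cite{Komlos}. Suppose that the all-ones vector is not a nonnegative combination of the vectors $\pi(s,\cdot)$. By Farkas' lemma there is $y\colon V(R)\to\mathbb R$ with $\sum_Ay(A)<0$ and $\sum_A\pi(s,A)y(A)\ge0$ for every state $s$.

List the vertices in increasing order of $y$. For $u\in[0,M)$, let $\bar y(u)$ be the value of $y$ at the vertex of rank $\lfloor u\rfloor+1$. Build a state $s$ greedily, always taking the first vertex adjacent to all those already chosen. Then $y(A_{i+1})\le\bar y(i\rho M)$, and so
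\[
M\sum_A\pi(s,A)y(A)\le\rho M\sum_{i=0}^k\bar y(i\rho M)+\gamma\rho M\,\bar y\big((k+1)\rho M\big)\le\int_0^M\bar y(u)\,du<0 .
\]
This is a contradiction. So the weights exist, and by Carath\'eodory's theorem at most $M$ states are needed. Reordering a state while keeping its last entry does not change $\pi(s,\cdot)$. It remains to reorder these states so that they are linked.

\subsection{Moves between states}
Put
\[
j=\left\lceil\frac1{1-\gamma}\right\rceil\ge2\qquad\text{and}\qquad\gamma'=1-\frac1j .
\]
Then $\gamma'\ge\max(\gamma,1/2)$ and $(j-1)(1-\gamma)<1$. We use three moves.
\begin{enumerate}[label=\upshape(M\arabic*)]
\item Replace one entry of a state by a vertex adjacent to all the other entries.
\item Replace $(A_1,\dots,A_{k+2})$ by $(A_2,\dots,A_{k+2},A_1)$.
\item Let $Q=(Q_1,\dots,Q_k)$ be a clique, and let $\{A_1,\dots,A_j\}$ and $\{B_1,\dots,B_j\}$ be $j$-cliques in its common neighbourhood $N(Q)$. They may intersect. Replace $(Q,A_1,A_2)$ by $(B_1,Q,B_2)$.
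\end{enumerate}
Together with (M2), the last move replaces two cyclically consecutive entries by either ordering of $\{B_1,B_2\}$. Hence every move can be undone by a sequence of moves.

\begin{lemma}\label{lem:reach}
From any state, some ordering of any given $(k+2)$-clique can be reached by moves.
\end{lemma}

\begin{proof}
We first recall a standard fact. If any $k+1$ vertices of a graph have a common neighbour, then any two $(k+1)$-cliques are joined by a sequence of $(k+1)$-cliques in which consecutive ones share $k$ vertices. For $k=1$ this says that the graph is connected. For $k\ge2$, induction applied to the neighbourhood of a vertex joins all $(k+1)$-cliques through that vertex. The fact follows because the graph is connected and each edge lies in a $(k+1)$-clique.

Every $(k+1)$-clique of $R$ extends to a $(k+2)$-clique. So it suffices to pass from a state on $Q\cup\{A_1,A_2\}$ to some state on $Q\cup\{B_1,B_2\}$, where $Q$ is a $k$-clique. If the edges $A_1A_2$ and $B_1B_2$ lie in the same component of $R[N(Q)]$, we walk from one to the other using (M1).

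Otherwise $R[N(Q)]$ is disconnected. Let $C$ be any of its components. Then $|C|\le\rho M$, since a vertex of another component has no neighbour in $C$. On the other hand $|N(Q)|\ge(1-k\rho)M=(1+\gamma)\rho M$, so each vertex of $C$ has at least $\gamma\rho M\ge\gamma|C|$ neighbours in $C$. As $(j-1)(1-\gamma)<1$, any $j-1$ vertices of $C$ have a common neighbour in $C$. Thus both edges extend to $j$-cliques in $N(Q)$.

We can now apply (M3), provided that we first reorder the state as $(Q,A_1,A_2)$. If $j=2$, then (M3) with the two $j$-cliques equal, together with (M2), exchanges any two consecutive entries. If $j\ge3$, then $A_3$ is adjacent to the whole state, and three applications of (M1) exchange any two entries. In both cases every ordering can be reached.
\end{proof}

\begin{lemma}\label{lem:moves}
If $s'$ can be reached from $s$ by moves, then there is a link from $s$ to $s'$.
\end{lemma}

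\begin{proof}
We construct a layout that begins as the layout of $s$ and performs the moves one after another. Before and after each move it repeats the round of the current state at least $L_0$ times, where $L_0$ is large in terms of $k$ and $\eps$.

We group the intervals into \emph{strands}. Away from the moves, a strand consists of the intervals in the same place in successive rounds, and each interval gives one block. We check that each strand satisfies (C1) and (C2), and that no defect edge joins two different strands. Two facts will be used. Intervals separated by length at least $\kappa x$ are joined by a subgraph of a half graph of order $\lceil r\rceil$. Intervals separated by length at least $(\kappa+\frac12)x$ are not joined at all, since $r<0.45x$.

\smallskip
\noindent\textbf{Move (M1).} Change the label of one strand from some round on. The old and new labels are both adjacent to the labels of all other strands, so no new defect edge appears.

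\smallskip
\noindent\textbf{Move (M2).} Use the layout
\[
\cdots\ A_1\cdots A_{k+1}A_{k+2}^\gamma\quad A_1\quad A_2\cdots A_{k+2}A_1^\gamma\ \cdots ,
\]
with one strand for each label. Consecutive intervals of a strand are separated by $k+1$ intervals, of which at most one is short. So they are separated by length at least $\kappa x$.

\smallskip
\noindent\textbf{Move (M3).} Write $Q$ for $Q_1\cdots Q_k$, and put
\[
\mathbf A=A_j^{1/j}\cdots A_3^{1/j}A_2^{1/j},\qquad\mathbf B=B_2^{1/j}B_3^{1/j}\cdots B_j^{1/j}.
\]
Each of these has length $\gamma'x$. Use the layout
\[
\cdots\ Q\,A_1A_2^\gamma\ \ Q\,\underline{A_1}\,\mathbf A\ \ Q\ \ \mathbf B\,\underline{B_1}\,Q\ \ B_2^\gamma B_1Q\ \cdots ,
\]
where the underlining only marks two intervals. Each $Q_i$ has its own strand, with separations at least $\kappa x$. The intervals $A_2^\gamma$ form a strand that stops, and the intervals $B_2^\gamma$ form a strand that starts. The remaining strand has the blocks
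\[
\dots,\ A_1,\ \underline{A_1},\ \mathbf A\cup\mathbf B,\ \underline{B_1},\ B_1,\ \dots .
\]
We allow every pair of an $A$-label and a $B$-label to be a defect.

In the block $\mathbf A\cup\mathbf B$, a vertex can be joined only to its own interval and to the opposite side. So its degree is at most $x/j+\gamma'x+1=x+1$. The block $\underline{A_1}$ has no defect edge to $\mathbf A$, and it is separated from $\mathbf B$ by $(k+\gamma')x\ge\kappa x$. Symmetric statements hold for $\underline{B_1}$.

The following three pairs of intervals are each separated by $(k+2\gamma')x\ge(\kappa+\frac12)x$:
\begin{itemize}
\item $\underline{A_1}$ and $\underline{B_1}$;
\item the last $A_2^\gamma$ and the interval $A_2^{1/j}$;
\item the interval $B_2^{1/j}$ and the first $B_2^\gamma$.
\end{itemize}
Finally, intervals before $\underline{A_1}$ with an $A$-label are separated from all $B$-labelled intervals by at least $(2k+1)x$, and symmetrically. This accounts for all possible defect edges.

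\smallskip
After the last move the layout is a real translate of the layout of $s'$. Lengthen one short interval by less than $1$ so that the translation becomes an integer. We regard this as one more move.

Each move affects $O(1)$ blocks of each strand. For these blocks take $x_i=\lceil x\rceil+2$ and $r_i=\lceil r\rceil$, so that each has excess $O(m)$. Between moves, a strand lies in a set $D(a)$, and we take the parameters from Lemma~\ref{lem:bulk}. Strands that stop or start are extended by empty blocks with such parameters.

With $d'=d+\eps$, a stretch of $t$ blocks between moves has total excess at most $O(m)-\eps tx/2$. By the choice of $L_0$, every complete stretch cancels the excess of one move. So (C3) holds, with a constant that does not depend on the number of moves. Every strand is therefore a $(d+\eps)$-chain, and the word is sparse by Lemma~\ref{lem:chain}. It agrees with $w_s$ on the left and with an integer shift of $w_{s'}$ on the right, so it gives a link for a suitable $\ell$.
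\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Fix any state $s_0$. By Lemma~\ref{lem:reach} and (M2), each state with positive weight has a reordering with the same last entry that can be reached from $s_0$. Since moves can be undone, these reorderings can be reached from one another. Apply Lemma~\ref{lem:moves}.
\end{proof}

\section{Proof of the Path-cover, Connecting and Absorbing Lemmas}\label{s5}

For a graph $H$ with an independent set $W_0$, put
\[
\Phi_{H,W_0}=\min\big\{n^{|V(H')\setminus W_0|}p^{e(H')}\colon H'\subseteq H,\ e(H')>0\big\},\qquad\Phi_H=\Phi_{H,\emptyset}.
\]
Let $\nu=\eps/(d+2\eps)$ and $p=\Omega(n^{-1/(d+2\eps)})$. If $H$ is a fixed finite subgraph of the defect graph of a sparse word, then
\begin{equation}\label{eq:phi}
\Phi_H=\Omega(n^{1+\nu}).
\end{equation}
Likewise, Lemma~\ref{lem:fringe} gives
\begin{equation}\label{eq:rooted}
\Phi_{F,W^*}=\Omega(n^{\nu}).
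\end{equation}
The second bound is far below $n$. The multi-round embedding result of Chang, Han and Thoma is designed for this situation. We state it for graphs.

\begin{proposition}[\cite{CHT}, Proposition 5.2]\label{prop}
For every labelled graph $H$ with an independent set $W_0$, every $\beta>0$ and every integer $a\ge1$, there are $C,\mu_0>0$ such that the following holds. Let $h=|V(H)\setminus W_0|$, and suppose that $\Phi_{H-W_0}\ge Cn$ and $\Phi_{H,W_0}\ge Cn^{1/a}$. Let $U_1,\dots,U_t$ be pairwise disjoint ordered $|W_0|$-sets of vertices, where $t\le\mu_0n$. For each $i$, let $\mathcal F_i$ be a family of at least $\beta n^h$ ordered $h$-sets. Then a.a.s.\ $G(n,p)$ contains copies $H_1,\dots,H_t$ of $H$ such that $H_i$ maps $W_0$ to $U_i$ and maps the other vertices to a member of $\mathcal F_i$. These members are disjoint from each other and from all the sets $U_i$.
\end{proposition}

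The candidate families come from the usual greedy embedding into regular pairs.

\begin{lemma}\label{lem:greedy}
Let $H$ be a graph of maximum degree at most $4m$. Let $S\subseteq V(H)$ have size bounded independently of $n$, and suppose that each vertex has at most $2m$ neighbours in $S$. Assign to each $u\in V(H)$ a subset $C_u$ of a cluster, with $|C_u|\ge\zeta^3N$, so that adjacent vertices receive clusters adjacent in $R$. Then there are at least $\prod_{u\in S}(\tau_1|C_u|/2)$ embeddings $\psi$ of $H[S]$ into $G$ such that
\begin{itemize}
\item $\psi(u)\in C_u$ for all $u\in S$, and
\item for all $u\notin S$, the set $\psi(N_H(u)\cap S)$ has at least $\tau_1|C_u|$ common neighbours in $C_u$.
\end{itemize}
\end{lemma}

\begin{proof}
Embed $S$ one vertex at a time. For each unembedded $u$, keep the set of vertices of $C_u$ adjacent to the images of all its embedded neighbours. We require each embedded neighbour to preserve at least a $\tau/2$ fraction of this set. Its size then stays at least $\tau_1|C_u|\ge\eps_0N$. By regularity, at each step the requirement excludes at most $4m\eps_0N$ choices, and at most $|S|$ further choices are already used. At least $\tau_1|C_u|/2$ choices remain.
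\end{proof}

\subsection{The path-cover lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Fix the sets $C_A$. Let $H$ consist of the pairs at distance at most $m$ that meet $S_\ell$ and are not edges of $J(w)$. Give $u\in S_\ell$ the set $C_{w(u)}$. Replace each vertex of $H$ outside $S_\ell$ by two copies, and give them the sets $Y_c$ and $Z_c$ named in (S2).

Put $h=|S_\ell|$. Lemma~\ref{lem:greedy} gives $\Omega(n^h)$ injections that satisfy (S2) and map all non-defect pairs at distance at most $m$ to edges of $G$. Any of them is a segment if it maps $J=J(w)[S_\ell]$ into $G(n,p)$.

The expected number that do so is $\Omega(n^hp^{e(J)})$. Summing over ordered pairs of injections whose images of $J$ share an edge, the total probability that both succeed is $O(n^{2h}p^{2e(J)}/\Phi_J)$. By Janson's inequality~\cite{JLR} and~\eqref{eq:phi}, the probability that none succeeds is $\exp(-\Omega(n^{1+\nu}))$. There are at most $2^n$ choices for the sets $C_A$, so a union bound finishes the proof.
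\end{proof}

\subsection{The connecting lemma}

\begin{proof}[Proof of Lemma~\ref{lem:con}]
Let $s$ be the state of $T$. Fix a triple and a position $u\in\Gamma$, and let $w_s(u)$ be the $c$th cluster of $T$. Let $C_u$ be the set of vertices in $X_c\setminus B$ that are $G$-adjacent to all vertices placed at positions of $W$ within distance $m$ of $u$ and carrying a different letter. These vertices belong to only one of the two segments. Hence (S2) gives
\[
|C_u|\ge\tau_1|X_c|-\mu n'\ge\tau_1|X_c|/2 .
\]

By Lemma~\ref{lem:greedy}, there is a family $\mathcal F_i$ of at least $\beta(2n')^{|\Gamma|}$ placements of $\Gamma$ in the sets $C_u$, each of which maps all required pairs outside $F$ to edges of $G$. If $X=Y$, then $\beta$ depends only on $\tau,b,\gamma$ and $m$. If $X=Z$, it depends also on $\xi$, but not on $\zeta$. A member of $\mathcal F_i$ is a connector as soon as it forms, with the roots, a copy of $F$ in the random graph.

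Apply Proposition~\ref{prop} to $(F,W^*)$ with $a>1/\nu$, on the vertex set consisting of the tile and all the roots. This set has between $n'$ and $2n'$ vertices, and $n'=\Omega(n)$. The conditions on $\Phi$ hold by~\eqref{eq:phi} and~\eqref{eq:rooted}. The hierarchy gives $\mu\le\mu_0$ in both cases. The proposition therefore provides the required disjoint connectors.
\end{proof}

\subsection{The absorbing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Expose the random graph in two rounds. In the first, use Lemma~\ref{lem:cov} repeatedly to find $|Z|+1$ disjoint plain segments of length $b$ in $Y\setminus B$. They use at most $2b(\xi n'+1)$ vertices.

Arrange these segments in a line, and assign the vertices of $Z$ bijectively to the consecutive pairs. In the second round apply Lemma~\ref{lem:con} with $X=Y$, forbidding $B$ and the segments. The segments and connectors together form a plain segment of length $(2|Z|+1)b\le\sqrt\xi\,n'$, which inherits (S2) from the first and last of them. Each vertex of $Z$ has a slot in its own connector.
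\end{proof}

\begin{thebibliography}{99}

\bibitem{ADRRS} S. Antoniuk, A. Dudek, C. Reiher, A. Ruci\'nski and M. Schacht, High powers of Hamiltonian cycles in randomly augmented graphs, \emph{J. Graph Theory} 98 (2021).

\bibitem{ADR1} S. Antoniuk, A. Dudek and A. Ruci\'nski, Powers of Hamiltonian cycles in randomly augmented Dirac graphs---the complete collection, \emph{J. Graph Theory} 104 (2023).

\bibitem{ADR2} S. Antoniuk, A. Dudek and A. Ruci\'nski, Powers of Hamiltonian cycles in randomly augmented P\'osa--Seymour graphs, preprint.

\bibitem{BHKM} W. Bedenknecht, J. Han, Y. Kohayakawa and G. O. Mota, Powers of tight Hamilton cycles in randomly perturbed hypergraphs, \emph{Random Structures Algorithms} 55 (2019).

\bibitem{BFM} T. Bohman, A. Frieze and R. Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} 22 (2003).

\bibitem{BMPP} J. B\"ottcher, R. Montgomery, O. Parczyk and Y. Person, Embedding spanning bounded degree graphs in randomly perturbed graphs, \emph{Mathematika} 66 (2020).

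\bibitem{BPSS} J. B\"ottcher, O. Parczyk, A. Sgueglia and J. Skokan, The square of a Hamilton cycle in randomly perturbed graphs, \emph{Random Structures Algorithms} 65 (2024).

\bibitem{CHT} Y. Chang, J. Han and L. Thoma, On powers of tight Hamilton cycles in randomly perturbed hypergraphs, \emph{Random Structures Algorithms} 63 (2023).

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952).

\bibitem{DRRS} A. Dudek, C. Reiher, A. Ruci\'nski and M. Schacht, Powers of Hamiltonian cycles in randomly augmented graphs, \emph{Random Structures Algorithms} 56 (2020).

\bibitem{HMT} J. Han, P. Morris and A. Treglown, Tilings in randomly perturbed graphs: bridging the gap between Hajnal--Szemer\'edi and Johansson--Kahn--Vu, \emph{Random Structures Algorithms} 58 (2021).

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

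\bibitem{KNP} J. Kahn, B. Narayanan and J. Park, The threshold for the square of a Hamilton cycle, \emph{Proc. Amer. Math. Soc.} 149 (2021).

\bibitem{Komlos} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000).

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998).

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996.

\bibitem{NT} R. Nenadov and M. Truji\'c, Sprinkling a few random edges doubles the power, \emph{SIAM J. Discrete Math.} 35 (2021).

\bibitem{Riordan} O. Riordan, Spanning subgraphs of random graphs, \emph{Combin. Probab. Comput.} 9 (2000).

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).

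\bibitem{Spencer} J. Spencer, Threshold functions for extension statements, \emph{J. Combin. Theory Ser. A} 53 (1990).

\end{thebibliography}

\end{document}
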